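\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
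\newcommand{\wh}{\widehat}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{\bf Definition}

\begin{document}

\title[General positive Hankel operators]{Inverse spectral problems for general positive Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive Hankel operator in $L^2(\bbR_+)$ is described by the measure $\mu$ whose Laplace transform is its kernel function. Pushnitski and Treil solved the inverse spectral problem for finite and co-finite $\mu$, and proved that their spectral map $\Omega$ is an involution on finite measures. We remove the assumptions on $\mu$. We show that \emph{all} positive self-adjoint Hankel operators, bounded or not, are in one-to-one correspondence with \emph{all} measures $\tau$ on $\bbR$ such that $\int(1+\lambda^2)^{-1}\dd\tau<\infty$. The measure $\tau$ is a spectral measure of the shifted Hankel operator, and it gives an explicit model which includes spectral multiplicity two. We also extend $\Omega$ to all positive Hankel operators and prove a dichotomy: either $\Omega(\mu)$ is locally finite and $\Omega(\Omega(\mu))=\mu$, or $\Omega(\mu)$ takes only the values $0$ and $\infty$. The first alternative holds exactly when $\tau|_{\bbR_+}$ is carried by a Blaschke sequence.
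\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

\subsection{Positive Hankel operators}
Let $\bbR_+=(0,\infty)$ and $L^2=L^2(\bbR_+)$. The basic examples of positive Hankel operators in $L^2$ are the integral operators
\[
(\Gamma_\mu f)(t)=\int_0^\infty h_\mu(t+s)f(s)\dd s,\qquad h_\mu(t)=\int_0^\infty e^{-tx}\dd\mu(x),
\]
where $\mu$ is a positive measure on $\bbR_+$. For a self-adjoint operator $A$ we write $E_A$ for its projection-valued spectral measure and $A^\perp$ for its restriction to $(\Ker A)^\perp$.

Pushnitski and Treil \cite{PT} proved that if $\mu$ is finite, then $\Gamma_\mu^\perp$ has a cyclic element, given formally by $\Gamma_\mu^{1/2}\delta_0$. Their main theorem says that the map $\Omega$ sending $\mu$ to the spectral measure of this element is an involution on the set of finite measures. The substitution $x\mapsto1/x$ gives a parallel result for co-finite measures, i.e.\ for $\int x^{-2}\dd\mu<\infty$. These assumptions exclude all operators with multiple spectrum, such as the Carleman operator $h_\mu(t)=1/t$. They also exclude many operators of trace class.

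Our aim is to treat all positive Hankel operators. Let $U_t$, $t\geq0$, be the right shift by $t$ in $L^2$.

\begin{definition*}
A \emph{positive Hankel operator} is a self-adjoint operator $\Gamma\geq0$ in $L^2$, possibly unbounded, such that $U_t^*\Gamma\subset\Gamma U_t$ for all $t>0$.
\end{definition*}

\subsection{The class $\calM_*$ and the definition of $\Gamma_\mu$}
A measure on $\bbR_+$ is called \emph{locally finite} if it is finite on compact subsets of $(0,\infty)$. For such a measure $\mu$, let $L=L_\mu:L^2\to L^2(\mu)$ be the Laplace transform on its maximal domain:
\[
Lf=\wh f,\qquad \wh f(x)=\int_0^\infty e^{-tx}f(t)\dd t,\qquad \Dom L=\{f\in L^2:\wh f\in L^2(\mu)\}.
\]
This operator is closed. If it is densely defined, we put $\Gamma_\mu=L^*L$, as in \cite{Ya,PT0,PT}.

A finite or infinite sequence $\{a_k\}\subset\bbR_+$ is a \emph{Blaschke sequence} if $\sum a_k/(1+a_k^2)<\infty$. Repetitions and the empty sequence are allowed. Its Blaschke product is
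\[
B(w)=\prod_{a_k\leq1}\frac{w-a_k}{w+a_k}\prod_{a_k>1}\frac{a_k-w}{a_k+w}.
\]

\begin{definition*}[Class $\calM_*$]
A locally finite measure $\mu$ on $\bbR_+$ belongs to $\calM_*$ if for some such product $B$
\begin{equation}
\int_0^\infty B(x)^2e^{-t(x+1/x)}\dd\mu(x)<\infty\quad\text{for all }t>0.
\label{a1}
\end{equation}
\end{definition*}

Taking $B=1$, we see that $\calM_*$ contains the class $\calM$ of \cite{PT}, which consists of the measures with finite $h_\mu$. Our first result identifies the objects of study.

\begin{theorem}\label{thm.class}
\begin{enumerate}[\rm (i)]
\item For a locally finite $\mu$, the operator $L_\mu$ is densely defined if and only if $\mu\in\calM_*$.
\item The map $\mu\mapsto\Gamma_\mu$ is a bijection from $\calM_*$ onto the set of all positive Hankel operators.
\end{enumerate}
\end{theorem}

\subsection{The spectral measure $\tau$}
For $a>0$ put
\[
e_a(t)=\sqrt{2a}\,e^{-at},\qquad b_a(w)=\frac{w-a}{w+a},
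\]
and define $S=S_a$ in $L^2$ by $\wh{Sf}=b_a\wh f$. The Laguerre functions $S^ne_a$, $n\geq0$, form an orthonormal basis, so $S$ is the unilateral shift. For $\Gamma=\Gamma_\mu$ we introduce the \emph{shifted Hankel operator} $K$ and the functional $\ell$:
\[
K=K_a=S^*\Gamma,\qquad \ell(f)=\jap{\Gamma f,e_a},\qquad f\in\Dom\Gamma.
\]
Inner products are linear in the first argument. In the Laguerre basis, $K$ is formally the Hankel matrix of $\Gamma$ with its first row deleted. In general $K$ is not sign-definite.

\begin{proposition}\label{prp.K}
Let $\mu\in\calM_*$. Then $K$ is self-adjoint, $K=\Gamma S$, and there is a unique $u\in L^2$ such that $\ell(f)=\jap{(I+K^2)^{1/2}f,u}$ for $f\in\Dom K$. The element $u$ lies in $\overline{\Ran}\,\Gamma$ and is cyclic for the restriction of $K$ to this subspace.
\end{proposition}

\begin{definition*}[The measure $\tau$]
We set
\[
\dd\tau(\lambda)=(1+\lambda^2)\,\dd\jap{E_K(\lambda)u,u},\qquad \Lambda_a(\mu)=\tau.
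\]
\end{definition*}

If $e_a\in\Dom\Gamma$, this is just the spectral measure of $K$ with respect to $\Gamma e_a$. In all cases $\tau$ belongs to the class $\calP$ of positive measures on $\bbR$ with
\[
\int_\bbR\frac{\dd\tau(\lambda)}{1+\lambda^2}<\infty.
\]
We write $\tau_\pm(\Delta)=\tau(\pm\Delta)$ for $\Delta\subset\bbR_+$.

\subsection{The spectral measure $\sigma$}
The element $\Gamma_\mu^{1/2}\delta_0$ is not available for infinite $\mu$. Instead, we average the spectral measures of the normalised exponentials.

\begin{definition*}[The measure $\sigma$]
For $\mu\in\calM_*$ and a Borel set $\Delta\subset\bbR_+$ we set
\begin{equation}
\boxed{\sigma(\Delta)=\int_0^\infty\norm{E_{\Gamma_\mu}(\Delta)e_x}^2\dd\mu(x)\in[0,\infty],}\qquad \Omega(\mu)=\sigma.
\label{a2}
\end{equation}
We denote by $\calM_\Omega$ the set of $\mu\in\calM_*$ for which $\sigma$ is locally finite.
\end{definition*}

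For finite $\mu$ this turns out to be the spectral measure of \cite{PT}.

\section{Main results}\label{sec.main}

\subsection{The map $\Lambda_a$}
For $\tau\in\calP$, let $R_\tau\geq0$ be the self-adjoint operator in $L^2(\tau)$ with domain $\{f:\lambda f\in L^2(\tau)\}$ determined by
\begin{equation}
\norm{R_\tau f}^2=\int_\bbR\lambda^2\abs{f}^2\dd\tau+\Bigl|\int_\bbR f\,\dd\tau\Bigr|^2.
\label{b1}
\end{equation}
By the Cauchy--Schwarz inequality, the form on the right is well defined and closed.

\begin{theorem}\label{thm.A}
For every $a>0$, the spectral map
\[
\Lambda_a:\calM_*\to\calP
\]
is a bijection. If $\tau=\Lambda_a(\mu)$, then $\Gamma_\mu^\perp$ is unitarily equivalent to $R_\tau$. The operator $\Gamma_\mu$ is bounded if and only if $\tau$ has bounded support.
\end{theorem}

Thus neither the operator nor the spectral datum is subject to any additional condition. The inverse map is given by formula \eqref{e3} below.

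\subsection{The map $\Omega$}
The next theorem extends the main theorem of \cite{PT} to the largest set on which \eqref{a2} gives a locally finite measure, and describes this set.

\begin{theorem}\label{thm.B}
\begin{enumerate}[\rm (i)]
\item The map $\Omega$ is an involution on $\calM_\Omega$. It preserves the total mass (finite or not), and on finite measures it coincides with the spectral map of \cite{PT}. For $\mu\in\calM_\Omega$, the operator $\Gamma_\mu^\perp$ is unitarily equivalent to multiplication by the independent variable in $L^2(\Omega(\mu))$.
\item Let $\mu\in\calM_*$, $a>0$ and $\tau=\Lambda_a(\mu)$. Then $\mu\in\calM_\Omega$ if and only if $\tau_+$ is carried by a Blaschke sequence.
\item If $\mu\in\calM_*\setminus\calM_\Omega$, then $\Omega(\mu)(\Delta)=\infty$ for every Borel set $\Delta\subset\bbR_+$ with $E_{\Gamma_\mu}(\Delta)\neq0$.
\end{enumerate}
\end{theorem}

There is also an invariant subclass defined directly in terms of $\mu$:
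\[
\calN=\Bigl\{\mu\in\calM_*:\int_1^\infty\frac{\dd\mu(x)}{x}<\infty\Bigr\}.
\]

\begin{theorem}\label{thm.C}
The class $\calN$ is a proper subset of $\calM_\Omega$, and $\Omega$ is an involution on $\calN$. If $\Gamma_\mu$ is bounded, then $\mu\in\calM_\Omega$ if and only if $\mu\in\calN$.
\end{theorem}

\subsection{Corollaries}
First, trace class operators are parameterised by their eigenvalues and by completely free norming constants. The results of \cite{PT} cover the case $\sum c_k<\infty$.

\begin{corollary}\label{cr.trace}
Let $\{\lambda_k\}$ be a summable sequence of distinct positive numbers, and let $c_k>0$ be arbitrary. There is exactly one $\mu\in\calM_*$ with $\Omega(\mu)=\sum c_k\delta_{\lambda_k}$. The operators $\Gamma_\mu$ obtained in this way are exactly the positive Hankel operators of trace class.
\end{corollary}

If $\sum c_k=\infty$, then $\mu\in\calM$ but $\Omega(\mu)\notin\calM$. So the involution forces us to leave the class $\calM$.

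Next, the Megretskii--Peller--Treil theorem \cite{MPT} for positive operators extends to the unbounded case.

\begin{corollary}\label{cr.MPT}
A self-adjoint operator $A\geq0$ in a separable Hilbert space is unitarily equivalent to a positive Hankel operator if and only if the following conditions hold:
\begin{enumerate}[\rm (a)]
\item $0$ is in the spectrum of $A$;
\item $\Ker A$ is trivial or infinite-dimensional;
\item $A^\perp$ has multiplicity at most two, and its singular part has simple spectrum.
\end{enumerate}
For $A=\Gamma_\mu$, the multiplicity of the absolutely continuous spectrum at a.e.\ $\lambda>0$ is the number of non-zero values among the densities $\tau_+'(\lambda)$, $\tau_-'(\lambda)$.
\end{corollary}

Finally, the method gives uniqueness in terms of the spectral measure of $\Gamma$ itself.

\begin{corollary}\label{cr.matrix}
A positive Hankel operator $\Gamma$ is uniquely determined by the $2\times2$ matrix measure $\jap{E_\Gamma(\cdot)S^je_a,S^ke_a}$, $j,k\in\{0,1\}$.
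\end{corollary}

We do not describe the set $\Lambda_a(\calM)$. Also, for unbounded operators outside $\calN$ our criterion for $\mu\in\calM_\Omega$ is stated in terms of $\tau$ rather than $\mu$.

\section{Discussion and key ideas of the proof}\label{sec.disc}

\subsection{Earlier work}
The use of the pair $\Gamma$, $\Gamma S$ and of the identity $\Gamma^2-(\Gamma S)^2=\jap{\cdot,\Gamma e_a}\Gamma e_a$ in inverse problems is due to G\'erard and Grellier \cite{GG}. The closest predecessor of Theorem~\ref{thm.A} is the theorem of G\'erard and Pushnitski \cite{GP} on bounded operators with $\Gamma\geq0$ \emph{and} $\Gamma S\geq0$. It corresponds to measures $\tau$ with compact support in $[0,\infty)$. Martin \cite{Martin} also studies unitary equivalence to such doubly positive operators.

G\'erard, Pushnitski and Treil \cite{GPT} proved uniqueness for bounded Hankel operators such that $\abs{\Gamma}$ and $\abs{\Gamma S}$ have simple spectra off $\Ker\Gamma$. They showed that surjectivity fails in general and gave conditions for it to hold. The bounded simple spectrum case of Theorem~\ref{thm.A} overlaps with their work. Liang and Treil \cite{LT} proved uniqueness for all bounded Hankel operators in terms of an abstract tuple of operators. Following \cite{MPT}, they reduced existence to the asymptotic stability of a contraction. Our uniqueness argument follows this scheme. The new points in Theorem~\ref{thm.A} are that positivity of $\Gamma$ alone reduces the data to one scalar measure, that stability then always holds, and that boundedness is not needed.

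The reduction to $L^2(\mu)$ and the use of the symmetry of the Lyapunov equation in Section~\ref{sec.inv} come from \cite{PT,MPT}. The use of $S^2$ in Corollary~\ref{cr.matrix} goes back to the multiplicity bounds for bounded operators; see \cite{Niemiec}.

\subsection{Surjectivity}
From $\tau$ we build an isometry $W$ with one-dimensional defect and an operator $R\geq0$ with $RW=W^*R$. We must show that $W$ has no unitary part. A log-convexity argument shows that this part meets $\Dom R$ only at zero. This alone is not enough when $R$ is unbounded. We finish by using the fact that $\Dom R$ is a module over $H^\infty$.

\subsection{The involution}
Let $X$ be multiplication by $x$ in $L^2(\mu)$ and let $G=LL^*$. For finite $\mu$, the proof in \cite{PT} rests on the equation $XG+GX=\jap{\cdot,1}1$. For infinite $\mu$ the right hand side has no direct meaning. We show that the left hand side, whenever it makes sense on the compact spectral subspaces of $G$, is automatically a form of rank at most one. Whether it makes sense is an interpolation problem in the Hardy space, and this is the source of the Blaschke condition.

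\subsection{Analogy with Schr\"odinger operators}
Pushnitski \cite{Pu} compares finite and co-finite measures with Schr\"odinger operators on half-lines, and general measures with operators on the whole line. His eigenfunction expansions in terms of a scalar spectral measure concern the half-line cases. Theorem~\ref{thm.A} supplies the whole-line inverse theory. The number $a$ acts as the point where the line is cut, $\tau_\pm$ act as the two half-line spectral measures, and \eqref{b1} is the rank one coupling between the halves.

\subsection{The structure of the paper}
Theorem~\ref{thm.class} is proved in Section~\ref{sec.class}, and Theorem~\ref{thm.A} in Sections~\ref{sec.direct} and~\ref{sec.surj}. Theorems~\ref{thm.B} and~\ref{thm.C} are proved in Sections~\ref{sec.inv} and~\ref{sec.dom}. The last two sections contain the proofs of the corollaries and two examples.

\section{The Laplace transform and the class $\calM_*$}\label{sec.class}

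\subsection{Preliminaries}
Let $H^2$, $H^\infty$ be the Hardy spaces of the half-plane $\Pi=\{\Re w>0\}$. The map $f\mapsto\wh f$ is unitary from $L^2$ onto $H^2$. For $\varphi\in H^\infty$ define $M_\varphi$ in $L^2$ by $\wh{M_\varphi f}=\varphi\wh f$. Thus $U_t$ and $S$ correspond to $e^{-tw}$ and $b_a$. We use the canonical factorisation and the following standard facts; see \cite{Garnett,Hoffman}.
\begin{enumerate}[(F1)]
\item Every $\varphi\in H^\infty$ is a pointwise limit in $\Pi$ of polynomials in $b_a$ whose norms do not exceed $\norm{\varphi}_\infty$. Bounded pointwise convergence $\varphi_n\to\varphi$ implies $M_{\varphi_n}\to M_\varphi$ weakly.
\item For $f\in L^2$, the outer functions $\varphi_n$ with boundary modulus $\min(1,n/\abs{\wh f})$ and $\varphi_n(1)>0$ satisfy $\varphi_n\wh f\in H^\infty$ and $\varphi_n\to1$, both pointwise in $\Pi$ and in measure on bounded intervals of the boundary.
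\item A non-zero ideal of $H^\infty$ closed under bounded pointwise limits is weak-$*$ closed, and so equals $\theta H^\infty$ with an inner $\theta$.
\end{enumerate}

For a self-adjoint $\Gamma$ and a bounded $M$, the inclusion $M^*\Gamma\subset\Gamma M$ means that $\jap{\Gamma f,Mg}=\jap{Mf,\Gamma g}$ for $f,g\in\Dom\Gamma$. We have $S=I-2a\int_0^\infty e^{-at}U_t\dd t$, and by (F1) each $U_t$ is a weak limit of real polynomials in $S$. Therefore a self-adjoint $\Gamma\geq0$ is a positive Hankel operator if and only if
\begin{equation}
S^*\Gamma\subset\Gamma S.
\label{d1}
\end{equation}

\subsection{Proof of Theorem~\ref{thm.class}(i)}
Assume \eqref{a1}. Let $B_n$ be the part of $B$ with zeros outside $[1/n,n]$, and let $\psi_n(w)=B_n(w)e^{-(w+1/w)/n}$. Outside a compact subset of $\bbR_+$ we have $B_n^2\leq C_nB^2$. Hence
\begin{equation}
\abs{\psi_n}\leq1,\qquad \psi_n\to1\text{ pointwise in }\Pi,\qquad \int_0^\infty(1+x^{-1})\psi_n(x)^2\dd\mu(x)<\infty.
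\label{d2}
\end{equation}
If $\wh f\in H^\infty$, then $M_{\psi_n}f\in\Dom L$ and $M_{\psi_n}f\to f$ weakly. So $\Dom L$ is dense.

Conversely, let $\Dom L$ be dense. The conditions $\wh f\in e^{-w/n}H^2$ and $\wh f\in e^{-1/(nw)}H^2$ define proper closed subspaces of the Hilbert space $\Dom L$ (with the graph norm). By Baire's theorem, some $f\in\Dom L$ lies in none of them. Write $\wh f=B_{\rm I}B_{\rm II}F$. Here $F$ has no zeros, and $B_{\rm I}$, $B_{\rm II}$ are the Blaschke products over the zeros with $\abs{\arg z}\leq\pi/4$ and $\abs{\arg z}>\pi/4$ respectively. By the choice of $f$,
\[
\log\abs{F(x)}=\int_\bbR\frac{x\,\dd\nu(y)}{x^2+y^2},\qquad \int_\bbR\frac{\dd\abs{\nu}(y)}{1+y^2}<\infty,\qquad \nu(\{0\})=0,
\]
with a real measure $\nu$. Summing over the zeros of $B_{\rm II}$, we also have
\[
-\log\abs{B_{\rm II}(x)}=\frac12\sum_z\log\Bigl(1+\frac{4x\Re z}{\abs{x-z}^2}\Bigr)\leq C\sum_z\frac{x\Re z}{x^2+\abs{z}^2}.
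\]
Since $x/(x^2+y^2)\leq(x+1/x)/(1+y^2)$, dominated convergence gives $\log\abs{B_{\rm II}F}(x)=o(x+1/x)$ as $x\to0$ and as $x\to\infty$. The moduli of the zeros of $B_{\rm I}$ form a Blaschke sequence. Its product $B$ satisfies $\abs{B}\leq\abs{B_{\rm I}}$ on $\bbR_+$, factor by factor. Thus $\abs{\wh f(x)}^2\geq c_tB(x)^2e^{-t(x+1/x)}$ with $c_t>0$ for every $t>0$, and \eqref{a1} follows. \qed

\subsection{Proof of Theorem~\ref{thm.class}(ii)}
Let $\mu\in\calM_*$ and $Q(f,g)=\jap{Lf,Lg}_\mu$. The domain of $L$ is invariant under $S$, and $Q(Sf,g)=Q(f,Sg)$. This gives \eqref{d1} for $\Gamma_\mu$. The numbers $Q(S^nf,f)=\int b_a^n\abs{\wh f}^2\dd\mu$ determine the measure $\abs{\wh f}^2\mu$. For each $x$ there is $f\in\Dom L$ with $\wh f(x)\neq0$, so $\Gamma_\mu$ determines $\mu$.

Now let $\Gamma$ be any positive Hankel operator. Put $D=\Dom\Gamma^{1/2}$ and $H_0=\overline{\Ran}\,\Gamma$.

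\emph{Step 1: a functional calculus.}
For $f\in\Dom\Gamma$ let $c_n=\jap{\Gamma S^nf,S^nf}$. By \eqref{d1},
\[
c_n\leq\norm{S^{*n}\Gamma f}\norm{f}\to0,\qquad c_n=\jap{\Gamma S^{n-1}f,S^{n+1}f}\leq\sqrt{c_{n-1}c_{n+1}}.
\]
So $c_n$ is convex and bounded, hence non-increasing. Therefore $T\Gamma^{1/2}f=\Gamma^{1/2}Sf$ defines a self-adjoint contraction $T$ in $H_0$, and $T^n\to0$ strongly. Thus $T=b_a(A)$ with an injective self-adjoint $A\geq0$. By (F1), and because the graph of $\Gamma^{1/2}$ is weakly closed,
\begin{equation}
M_\varphi D\subset D,\qquad \Gamma^{1/2}M_\varphi f=\varphi(A)\Gamma^{1/2}f\qquad(\varphi\in H^\infty,\ f\in D).
\label{d3}
\end{equation}
By (F2), the set $D_\infty=\{f\in D:\wh f\in H^\infty\}$ is a core for $\Gamma^{1/2}$.

\emph{Step 2: the measure.}
Let $\mu_f$ be the spectral measure of $A$ with respect to $\Gamma^{1/2}f$. For $f,g\in D_\infty$ we have $M_{\wh g}f=M_{\wh f}g$, so $\abs{\wh g}^2\mu_f=\abs{\wh f}^2\mu_g$ by \eqref{d3}. The functions $\wh g$, $g\in D_\infty$, have no common zero. Hence there is a locally finite $\mu$ with $\mu_f=\abs{\wh f}^2\mu$ for all $f\in D_\infty$. It follows that $D$ is a closed subspace of $\Dom L_\mu$, on which $\norm{\Gamma^{1/2}f}=\norm{L_\mu f}_\mu$. In particular, $\mu\in\calM_*$.

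\emph{Step 3: the domain.}
The set $\calJ=\{\varphi\in H^\infty:M_\varphi\Dom L_\mu\subset D\}$ is an ideal, closed under bounded pointwise limits. Let $g\in D_\infty$, $f\in\Dom L_\mu$, and take $\varphi_n$ from (F2). The elements $M_{\wh g}M_{\varphi_n}f=M_{\varphi_n\wh f}\,g$ lie in $D$ and converge to $M_{\wh g}f$ in $\Dom L_\mu$. So $\wh g\in\calJ$. Since $D_\infty$ is dense in $L^2$, (F3) gives $1\in\calJ$. Thus $D=\Dom L_\mu$ and $\Gamma=\Gamma_\mu$. \qed

\section{The direct problem and uniqueness}\label{sec.direct}

Let $\mu\in\calM_*$. We write $\Gamma=\Gamma_\mu$, $e=e_a$ and $H_0=\overline{\Ran}\,\Gamma$. From $SS^*=I-\jap{\cdot,e}e$ and the definition of $K$ we get, for $f\in\Dom\Gamma$,
\begin{equation}
\Gamma f=SKf+\ell(f)e,\qquad \norm{\Gamma f}^2=\norm{Kf}^2+\abs{\ell(f)}^2,\qquad \jap{Kf,f}=\int_0^\infty b_a\abs{\wh f}^2\dd\mu.
\label{e1}
\end{equation}

\subsection{Proof of Proposition~\ref{prp.K}}
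We have $K^*=\Gamma S\supset K$. So for self-adjointness we must show that $Sf\in\Dom\Gamma$ implies $f\in\Dom\Gamma$. Since $\mu$ is finite near $a$, the conditions $g\in\Dom L$ and $Sg\in\Dom L$ are equivalent. In particular $f\in\Dom L$. Fix $g_0\in\Dom L$ with $\jap{g_0,e}=1$. Any $g\in\Dom L$ can be written as $g=\jap{g,e}g_0+Sg_1$ with $g_1\in\Dom L$ and $\norm{g_1}\leq C\norm{g}$. Then
\[
Q(f,g)=\jap{e,g}Q(f,g_0)+\jap{\Gamma Sf,g_1}
\]
is bounded by $C'\norm{g}$, and so $f\in\Dom\Gamma$.

The closed operators $K$ and $\Gamma$ have the same domain, so their graph norms are equivalent. This gives the existence and uniqueness of $u$. Both $K$ and $\ell$ vanish on $\Ker\Gamma$. Hence $H_0$ reduces $K$ and contains $u$.

Let $H_1\subset H_0$ be the cyclic subspace of $K$ generated by $u$, and let $N=H_0\ominus H_1$. Then $N$ reduces $K$, and $\ell=0$ on $N\cap\Dom K$. By the second identity in \eqref{e1}, $N$ reduces $\Gamma^2$. \emph{Since $\Gamma\geq0$}, it also reduces $\Gamma$. On $N$ we have $\Gamma=SK$, and $\Gamma|_N$ has dense range in $N$. Therefore $N\subset SN$, and so $N\subset\bigcap_nS^nL^2=\{0\}$. \qed

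\subsection{The model and the injectivity of $\Lambda_a$}
For $\tau\in\calP$ consider in $L^2(\tau)$
\[
(K_\tau f)(\lambda)=\lambda f(\lambda),\qquad \ell_\tau(f)=\int_\bbR f\,\dd\tau\qquad(f\in\Dom K_\tau).
\]
By \eqref{b1}, $R_\tau$ is injective. Moreover, there are a unique contraction $C$ and a unique $q\in L^2(\tau)$ such that
\begin{equation}
CR_\tau f=K_\tau f,\qquad \jap{R_\tau f,q}=\ell_\tau(f),\qquad I-C^*C=\jap{\cdot,q}q.
\label{e2}
\end{equation}

Let $\tau=\Lambda_a(\mu)$. By Proposition~\ref{prp.K}, the formula $\calU\varphi(K)u=\varphi(\lambda)(1+\lambda^2)^{-1/2}$ defines a unitary operator $\calU:H_0\to L^2(\tau)$. It transforms $K$ into $K_\tau$ and $\ell$ into $\ell_\tau$. By \eqref{e1} it transforms $\Gamma^\perp$ into $R_\tau$. Since $\Dom K=\Dom\Gamma$, the operator $\Gamma$ is bounded exactly when $K_\tau$ is.

The subspace $H_0$ is invariant under $S^*$. Comparing \eqref{e2} with the definitions of $K$ and $\ell$, we find $S^*\calU^*=\calU^*C$ and $\jap{\calU^*g,e}=\jap{g,q}$. Expanding in the basis $S^ne$, we obtain
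\begin{equation}
\boxed{\Gamma=JR_\tau J^*,\qquad Jg:=\calU^*g=\sum_{n=0}^\infty\jap{C^ng,q}S^ne_a.}
\label{e3}
\end{equation}
The right hand side depends only on $\tau$ and $a$. So $\Lambda_a$ is injective.

\section{Surjectivity}\label{sec.surj}

\subsection{The dilation}
Let $\tau\in\calP$ and $H=L^2(\tau)$. We may assume that $\tau\neq0$, since $\Lambda_a(0)=0$. Then $q\neq0$ in \eqref{e2}. Let $W$ be the minimal isometric dilation of $C^*$, acting in $\calH\supset H$; see \cite[Chapters I and II]{SNF}. Recall that $W^*|_H=C$, that the subspaces $W^nH$ span $\calH$, and that $W$ restricted to $\calH\ominus H$ is a pure isometry, i.e.\ has no unitary part.

By minimality, $\Ker W^*$ is the closure of $(I-WW^*)H$. For $g\in H$ we have
\[
\norm{(I-WW^*)g}^2=\norm{g}^2-\norm{Cg}^2=\abs{\jap{g,q}}^2.
\]
So $\Ker W^*$ is spanned by a unit vector $e_*$ with $\jap{g,e_*}=\jap{g,q}$ for $g\in H$.

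In this section $R$, $K$, $\ell$ denote $R_\tau$, $K_\tau$, $\ell_\tau$ extended by zero to $\calH\ominus H$. Then $W^*R=K$. As $K$ is self-adjoint, taking adjoints gives
\begin{equation}
RW=W^*R=K,\qquad \ell(f)=\jap{Rf,e_*},\qquad \Ker R=\calH\ominus H,
\label{f1}
\end{equation}
with equality of domains. Let $\calH=\calH_s\oplus\calH_u$ be the Wold decomposition: $W$ is unitary on $\calH_u$, and $\{W^ne_*\}$ is an orthonormal basis of $\calH_s$.

\subsection{The absence of a unitary part}

\begin{lemma}\label{lma.f1}
The numbers $\pm1$ are not eigenvalues of $W$ or of $W^*$.
\end{lemma}

\begin{proof}
Let $P$ be the projection onto $\Ker(W\mp I)=\Ker(W^*\mp I)$. By the mean ergodic theorem, $P$ is the strong limit of the Ces\`aro means of $(\pm W)^n$, and also of $(\pm W^*)^n$. By \eqref{f1}, $P$ commutes with $R$, and hence with $K$. Also $Pe_*=0$. Therefore $\ell(\varphi(K)f)=0$ for all $f\in\Ran P$ and all bounded compactly supported $\varphi$. This means that the component of $f$ in $L^2(\tau)$ vanishes. So $\Ran P\subset\calH\ominus H$. But a pure isometry has no eigenvalues.
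\end{proof}

\begin{lemma}\label{lma.f2}
$\calH_u\cap\Dom R=\{0\}$.
\end{lemma}

\begin{proof}
Denote this intersection by $N$. Since $\Dom RW=\Dom R$, we have $WN=N$. For $f\in N$ put $f_n=(W|_{\calH_u})^nf$, $n\in\bbZ$. Then $Rf_{n+1}=W^*Rf_n=Kf_n$, so $\norm{Rf_{n+1}}\leq\norm{Rf_n}$.

Because $\tau\in\calP$, for every $\eps>0$ we have $\abs{\ell(g)}\leq\eps\norm{Kg}+C_\eps\norm{g}$. Hence
\[
\norm{Rf_n}\leq\norm{Kf_n}+\abs{\ell(f_n)}\leq(1+\eps)\norm{Rf_{n+1}}+C_\eps\norm{f}.
\]
So $c_n=\jap{Rf_n,f_n}$ is $O((1+\eps)^{\abs{n}})$ for every $\eps>0$. Moreover,
\[
c_n=\jap{Rf_{n-1},f_{n+1}}\leq\sqrt{c_{n-1}c_{n+1}}.
\]
Thus either all $c_n$ vanish, or $\log c_n$ is a convex sequence on $\bbZ$ bounded above by $o(\abs{n})$. In both cases $c_n$ is constant. Then
\[
\norm{R^{1/2}(f_2-f_0)}^2=c_2-2c_1+c_0=0,
\]
and so $W^{*2}Rf=Rf$. By Lemma~\ref{lma.f1}, $Rf=0$. We have shown that $N\subset\calH\ominus H$. Since $WN=N$ and $W$ is pure on this subspace, $N=\{0\}$.
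\end{proof}

\begin{lemma}\label{lma.f3}
$\calH_u=\{0\}$.
\end{lemma}

\begin{proof}
For a polynomial $p$ and $f\in\Dom R$ we have $Rp(W)f=p(W^*)Rf$. By von Neumann's inequality and the weak closedness of the graph of $R$, we obtain the following statement.
\begin{itemize}
\item[$(*)$] If polynomials $p_n$ are uniformly bounded on the unit disc, $f\in\Dom R$ and $p_n(W)f\to g$, then $g\in\Dom R$.
\end{itemize}

Let $Z$ be a closed subset of the unit circle of Lebesgue measure zero. By Fatou's theorem \cite[Chapter 6]{Hoffman}, some function $\varphi$ in the disc algebra equals $1$ on $Z$ and has $\abs{\varphi}<1$ elsewhere. The operators $\varphi(W)^n$ converge strongly to the spectral projection of $W|_{\calH_u}$ on $Z$, extended by zero to $\calH_s$. Approximating $\varphi^n$ uniformly by polynomials and using $(*)$ and Lemma~\ref{lma.f2}, we see that this projection vanishes on $\Dom R$. So it is zero, and $W|_{\calH_u}$ is absolutely continuous.

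Now identify $\calH_s$ with the Hardy space of the disc, so that $e_*=1$. Represent $\calH_u$ as a direct integral over the circle with respect to Lebesgue measure. Then $W$ is multiplication by $z$ on both components of $f=(f_s,f_u)$. By $(*)$, applied to Fej\'er means, $\Dom R$ is invariant under multiplication by any bounded analytic function. By the disc version of (F2), the elements $f\in\Dom R$ with bounded $f_s$ are dense in $\calH$. For two such elements $f,g$,
\[
g_sf-f_sg=(0,\ g_sf_u-f_sg_u)\in\calH_u\cap\Dom R.
\]
By Lemma~\ref{lma.f2}, $g_sf_u=f_sg_u$ a.e.\ on the circle. Passing to a.e.\ convergent subsequences, we extend this identity to all $f,g\in\calH$. The choice $g=e_*=(1,0)$ gives $f_u=0$ for every $f$.
\end{proof}

\subsection{Concluding the proof of Theorem~\ref{thm.A}}
By Lemma~\ref{lma.f3}, the map $W^ne_*\mapsto S^ne_a$ is unitary from $\calH$ onto $L^2$. By \eqref{f1} and \eqref{d1}, it transforms $R$ into a positive Hankel operator $\Gamma$. It transforms $K$ into $S^*\Gamma$ and $\ell$ into $\jap{\Gamma\,\cdot,e_a}$. By Theorem~\ref{thm.class}, $\Gamma=\Gamma_\mu$ with $\mu\in\calM_*$. The element $u$ of Proposition~\ref{prp.K} corresponds to $(1+\lambda^2)^{-1/2}\in L^2(\tau)$, and so $\Lambda_a(\mu)=\tau$. \qed

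We record a by-product. For $\tau\neq0$, the kernel of $\Gamma$ is trivial if and only if $\calH=H$, i.e.\ if and only if $C^*$ is an isometry. By \eqref{e2},
\begin{equation}
\Ker\Gamma=\{0\}\quad\Longleftrightarrow\quad\norm{q}=1\ \text{ and }\ \tau(\{0\})=0.
\label{f2}
\end{equation}

\section{Analysis in the space $L^2(\mu)$}\label{sec.inv}

\subsection{The operators $X_\mu$ and $G_\mu$}
For a locally finite $\nu$, let $\calD_\nu$ be the set of elements of $L^2(\nu)$ with compact support in $\bbR_+$. Define $L^0_\nu:\calD_\nu\to L^2$ by
\[
(L_\nu^0g)(t)=\int_0^\infty e^{-tx}g(x)\dd\nu(x).
\]
By Fubini's theorem, $(L^0_\nu)^*=L_\nu$. So $L^0_\nu$ is closable if and only if $\nu\in\calM_*$, and then its closure is $L_\nu^*$.

Fix $\mu\in\calM_*$. Let $X=X_\mu$ be multiplication by $x$ in $L^2(\mu)$, and let $G=G_\mu=LL^*$. If $g\perp\Ran L$, then $\int b_a^n\wh f\,\overline g\,\dd\mu=0$ for all $n\geq0$ and $f\in\Dom L$, whence $g=0$. So $G$ is injective. The polar decomposition reads
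\[
L^*=VG^{1/2},\qquad L=G^{1/2}V^*,\qquad \Gamma_\mu=VGV^*,
\]
where $V$ is an isometry onto $H_0$. If $\varphi\in H^\infty$ is real on $\bbR_+$, then $\varphi(X)L\subset LM_\varphi$, and so $M_\varphi^*L^*\subset L^*\varphi(X)$. Thus
\begin{equation}
\jap{M_\varphi^*L^*f,L^*g}=\jap{\varphi(X)f,Gg}_\mu,\qquad f,g\in\Dom G.
\label{g1}
\end{equation}

The notation $\Delta\Subset\bbR_+$ means that $\Delta$ is a Borel set with compact closure in $\bbR_+$. Below $\norm{\cdot}_2$ is the Hilbert--Schmidt norm, taken to be infinite if the operator is not everywhere defined.

\begin{lemma}\label{lma.g1}
Let $\sigma=\Omega(\mu)$. Then $\sigma(\bbR_+)=\mu(\bbR_+)$, and for $\Delta\Subset\bbR_+$
\begin{equation}
\sigma(\Delta)=2\norm{X^{1/2}G^{1/2}E_G(\Delta)}_2^2,\qquad
\mu(\Delta)=2\norm{G^{1/2}X^{1/2}E_X(\Delta)}_2^2.
\label{g2}
\end{equation}
\end{lemma}

\begin{proof}
We have $\jap{f,e_x}=\sqrt{2x}\,\wh f(x)$. Applying this to a basis of $\Ker L$, we see that $e_x\in H_0$ for $\mu$-a.e.\ $x$. This gives the equality of masses. If $\{g_k\}$ is any orthonormal basis of $\Ran E_G(\Delta)$, then for $\mu$-a.e.\ $x$
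\[
\norm{E_\Gamma(\Delta)e_x}^2=\sum_k\abs{\jap{Vg_k,e_x}}^2=2x\sum_k\abs{(G^{1/2}g_k)(x)}^2.
\]
Integration gives the first formula. For the second, note that $L^*X^{1/2}E_X(\Delta)$ has the integral kernel $e^{-tx}x^{1/2}\chi_\Delta(x)$.
\end{proof}

In the rest of this section we assume that
\begin{equation}
\calE:=\bigcup_{\Delta\Subset\bbR_+}\Ran E_G(\Delta)\subset\Dom X^{1/2}.
\label{g3}
\end{equation}
By \eqref{g2}, this holds for every $\mu\in\calM_\Omega$. By the closed graph theorem, the operators $X^{1/2}E_G(\Delta)$ are then bounded.

\subsection{The Lyapunov equation}

\begin{lemma}\label{lma.g2}
Under \eqref{g3}, there is a linear functional $\beta$ on $\calE$ such that
\begin{equation}
\jap{X^{1/2}Gf,X^{1/2}g}_\mu+\jap{X^{1/2}f,X^{1/2}Gg}_\mu=\beta(f)\overline{\beta(g)},\qquad f,g\in\calE.
\label{g4}
\end{equation}
If $\mu$ is finite, one can take $\beta(f)=\int f\,\dd\mu$.
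\end{lemma}

\begin{proof}
Let $F_f\in H^2$ be the Laplace transform of $L^*f$, and let $k(y)=F_f(iy)\overline{F_g(iy)}$. Then $k\in L^1(\bbR)$. By Plancherel's theorem and \eqref{g1} with $\varphi(w)=e^{-\abs{t}w}$,
\[
\frac1{2\pi}\int_\bbR e^{-ity}k(y)\dd y=
\begin{cases}
\jap{e^{-tX}Gf,g}_\mu,&t\geq0,\\
\jap{e^{tX}f,Gg}_\mu,&t\leq0.
\end{cases}
\]
Fourier inversion by Abel summation gives, for a.e.\ $y$,
\[
k(y)=\jap{(X-iy)^{-1}Gf,g}_\mu+\jap{(X+iy)^{-1}f,Gg}_\mu.
\]
Now use $y^2(X\mp iy)^{-1}=\pm iy\mp iyX(X\mp iy)^{-1}$. The terms $\pm iy\jap{Gf,g}_\mu$ cancel, and the operators $\mp iy(X\mp iy)^{-1}$ tend strongly to $I$ as $y\to\infty$. So $y^2k(y)$ converges, off a null set, to the left hand side $\mathfrak b(f,g)$ of \eqref{g4}. It follows that $\mathfrak b(f,f)\geq0$ and $\abs{\mathfrak b(f,g)}^2=\mathfrak b(f,f)\mathfrak b(g,g)$. Thus $\mathfrak b$ is a non-negative form of rank at most one.

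If $\mu$ is finite, then $F_f(w)=\int f(x)(x+w)^{-1}\dd\mu(x)$, and so $iyF_f(iy)\to\int f\,\dd\mu$.
\end{proof}

We also need to move accretivity from $X$ to $G$. The argument below is a linear version of a device from the theory of monotone operators; cf.\ \cite[Theorem 4.4]{Brezis}.

\begin{lemma}\label{lma.g3}
For $\psi\in H^\infty$, the operator $\psi(G)$ acts on $\Dom X^{1/2}$, equipped with the graph norm, and its norm there is at most $\norm{\psi}_\infty$.
\end{lemma}

\begin{proof}
Put $Y_r=rX(X+r)^{-1}=\frac r2(I+b_r(X))$ for $r>0$. By \eqref{g1}, for $f\in\Dom G$,
\[
\Re\jap{Y_rf,Gf}_\mu=\tfrac r2\Re\jap{(I+S_r^*)L^*f,L^*f}\geq0.
\]
So $G$ is accretive with respect to the inner product $\jap{(I+Y_r)\,\cdot,\cdot}_\mu$, and $b_1(G)$ is a contraction with respect to it. Von Neumann's inequality and (F1) give
\[
\norm{(I+Y_r)^{1/2}\psi(G)f}_\mu\leq\norm{\psi}_\infty\norm{(I+Y_r)^{1/2}f}_\mu.
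\]
It remains to let $r\to\infty$ and use monotone convergence.
\end{proof}

\subsection{The involution}

\begin{theorem}\label{thm.g4}
Assume \eqref{g3} and let $\sigma=\Omega(\mu)$. Then $\sigma$ is locally finite, $\sigma\in\calM_*$, and there is a unitary $U:L^2(\mu)\to L^2(\sigma)$ with
\[
UG_\mu U^*=X_\sigma,\qquad UX_\mu U^*=G_\sigma.
\]
\end{theorem}

\begin{proof}
\emph{Step 1.}
Let $f\in\calE$. By \eqref{g4}, the derivative of $\norm{X^{1/2}e^{-tG}f}_\mu^2$ in $t$ is $-\abs{\beta(e^{-tG}f)}^2$. Since $X^{1/2}E_G(\Delta)$ is bounded for $\Delta\Subset\bbR_+$, integration gives
\begin{equation}
\norm{X^{1/2}f}_\mu^2=\int_0^\infty\abs{\beta(e^{-tG}f)}^2\dd t.
\label{g5}
\end{equation}
By \eqref{g4}, $\beta$ is bounded on $\Ran E_G(\Delta)$. So it is represented there by a vector $v_\Delta$. By \eqref{g5} and the injectivity of $X$, this vector is cyclic for $G$ in $\Ran E_G(\Delta)$. The vectors $v_\Delta$ are compatible, so $\nu(\Delta)=\norm{v_\Delta}_\mu^2$ defines a locally finite measure. The map $\varphi(G)v_\Delta\mapsto\varphi\chi_\Delta$ extends to a unitary $U:L^2(\mu)\to L^2(\nu)$ such that
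\[
UGU^*=X_\nu,\qquad U\calE=\calD_\nu,\qquad \beta(f)=\int Uf\,\dd\nu.
\]
Now \eqref{g5} becomes
\begin{equation}
\norm{X^{1/2}f}_\mu=\norm{L_\nu^0Uf},\qquad f\in\calE.
\label{g6}
\end{equation}
Since $X^{1/2}$ is closed, $L_\nu^0$ is closable, and so $\nu\in\calM_*$. The first formula in \eqref{g2} for $\mu$, together with \eqref{g6} and the second formula for $\nu$, gives $\sigma=\nu$.

\emph{Step 2.}
We show that $\calE$ is a core for $X^{1/2}$. Let $\overline\calE$ be its closure in the graph norm. Take the functions $\psi_n$ of \eqref{d2} for the measure $\sigma$. By \eqref{g6} and the Cauchy--Schwarz inequality, for $f\in L^2(\mu)$ and $\Delta\Subset\bbR_+$,
\[
\norm{X^{1/2}E_G(\Delta)\psi_n(G)f}_\mu^2\leq\norm{f}_\mu^2\int_\Delta\frac{\psi_n(\lambda)^2}{2\lambda}\dd\sigma(\lambda).
\]
The integral over $\bbR_+$ converges. Hence $E_G([1/j,j])\psi_n(G)f$ is a Cauchy sequence in the graph norm as $j\to\infty$, and $\psi_n(G)f\in\overline\calE$. If $f\in\Dom X^{1/2}$, then $\psi_n(G)f\to f$ in $L^2(\mu)$, and by Lemma~\ref{lma.g3} this sequence is bounded in the graph norm. So it converges weakly in $\Dom X^{1/2}$, and $f\in\overline\calE$.

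Thus the closed forms of $X$ and $U^*G_\sigma U$ agree, by \eqref{g6}, on the common core $\calE$. The two operators therefore coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.B}(i)]
Let $\mu\in\calM_\Omega$. Theorem~\ref{thm.g4} interchanges the two expressions in \eqref{g2}. Hence $\Omega(\sigma)=\mu$, and in particular $\sigma\in\calM_\Omega$. Also $\Gamma_\mu^\perp$ is unitarily equivalent to $G_\mu$, and so to $X_\sigma$. The mass is preserved by Lemma~\ref{lma.g1}; in particular, finite measures belong to $\calM_\Omega$. For finite $\mu$, Lemma~\ref{lma.g2} and Step 1 show that $\sigma$ is the spectral measure of $G_\mu$ with respect to the constant function $1$. This is the measure used in \cite{PT}.
\end{proof}

\section{The domain of the involution}\label{sec.dom}

\subsection{Reduction to an inequality}
Let $\mu\in\calM_*$ and $\tau=\Lambda_a(\mu)$. We identify $H_0$ with $L^2(\tau)$ and write $R$, $K$, $\ell$ for $R_\tau$, $K_\tau$, $\ell_\tau$. Put
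\[
\mathfrak r[h]=\jap{(R-K)h,h},\qquad
\calX=\{f:\ \abs{\jap{h,f}}^2\leq C_f\,\mathfrak r[h]\text{ for all }h\in\Dom K\}.
\]
By \eqref{e1}, $\mathfrak r[h]=2a\norm{(X+a)^{-1/2}Lh}_\mu^2$. For $g\in\calE$ we have $\jap{h,VG^{1/2}g}=\jap{Lh,g}_\mu$, and the elements $Lh$ are dense in $L^2(\mu)$. So $VG^{1/2}g\in\calX$ if and only if $g\in\Ran(X+a)^{-1/2}=\Dom X^{1/2}$. Here $\calE$ is the union in \eqref{g3}, but the inclusion in \eqref{g3} is not assumed. Consequently, for $\Delta\Subset\bbR_+$,
\begin{equation}
\Ran E_G(\Delta)\subset\Dom X^{1/2}\quad\Longleftrightarrow\quad\Ran E_R(\Delta)\subset\calX.
\label{h1}
\end{equation}

Let us compute $\mathfrak r$. Testing \eqref{b1} on compactly supported functions, we obtain
\begin{equation}
(R^2f)(\lambda)=\lambda^2f(\lambda)+\ell(f),\qquad f\in\Dom R^2.
\label{h2}
\end{equation}
For $s>0$ put $k_s(\lambda)=(\lambda^2+s^2)^{-1}$ and $m(s)=\int k_s\dd\tau$. Note that $m(s)\leq C(1+s^{-2})$. Solving \eqref{h2}, we find
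\[
(K^2+s^2)^{-1}-(R^2+s^2)^{-1}=\frac{\jap{\cdot,k_s}k_s}{1+m(s)}.
\]
Apply the identity $t=\frac2\pi\int_0^\infty t^2(t^2+s^2)^{-1}\dd s$, $t\geq0$, to $R$ and to $\abs{K}$. This gives
\begin{equation}
\mathfrak r[h]=2\int_{\lambda<0}\abs{\lambda}\abs{h}^2\dd\tau+\frac2\pi\int_0^\infty\abs{\jap{h,k_s}}^2\frac{s^2\dd s}{1+m(s)}.
\label{h3}
\end{equation}

We shall use integrals of the form
\begin{equation}
\phi(\zeta)=\int_0^\infty\frac{s\,\kappa(s)}{s^2+\zeta^2}\dd s,\qquad \zeta\in\Pi.
\label{h4}
\end{equation}
If $\kappa\in L^2$, this is a Cauchy integral of the odd extension of $\kappa$, so $\phi\in H^2$. Conversely, by Cauchy's formula at the points $\pm\zeta$, every $\phi\in H^2$ has this form with $\kappa(s)=\frac i\pi(\phi(is)-\phi(-is))$.

Finally, for $f\in\Ran E_R(\Delta)$ with $\Delta\Subset\bbR_+$, define a complex measure on $\Delta$ by $\omega_f(\delta)=\jap{RE_R(\delta)f,q}$. For $\zeta^2$ outside the closure of $\{t^2:t\in\Delta\}$ put
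\[
\Psi_f(\zeta)=\ell\bigl((R^2-\zeta^2)^{-1}f\bigr)=\int_\Delta\frac{\dd\omega_f(t)}{t^2-\zeta^2},
\]
where the resolvent is taken in $\Ran E_R(\Delta)$.

\subsection{Necessity of the Blaschke condition}

\begin{lemma}\label{lma.h1}
If $\{0\}\neq\Ran E_R(\Delta)\subset\calX$ for some $\Delta\Subset\bbR_+$, then $\tau_+$ is carried by a Blaschke sequence.
\end{lemma}

\begin{proof}
Suppose that it is not. Then any function in $H^2$ that vanishes $\tau_+$-a.e.\ is zero. Let $f\in\calR:=\Ran E_R(\Delta)$. Apply \eqref{h3} and the Riesz representation theorem to functions $h$ with compact support in $\bbR_+$. We find that $f$ coincides $\tau_+$-a.e.\ with a function of the form \eqref{h4}, with $\kappa\in L^2$. This function $\phi_f\in H^2$ is unique, and so it depends linearly on $f$. By \eqref{h2} and uniqueness (after division by $(1+\zeta)^2$),
\[
\phi_{R^2f}(\zeta)=\zeta^2\phi_f(\zeta)+\ell(f)\quad\text{ for all }\zeta\in\Pi.
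\]
Fix $\zeta\in\Pi\setminus\overline\Delta$ and replace $f$ by $(R^2-\zeta^2)^{-1}f\in\calR$. We obtain $\phi_f(\zeta)=\Psi_f(\zeta)$. Thus $\Psi_f$ extends analytically across $\overline\Delta$, and $\omega_f=0$ by Stieltjes inversion.

So every $f\in\calR$ satisfies $\ell(f)=0$ and vanishes on $\bbR_+$. By \eqref{h2}, $R^{2n}f=\lambda^{2n}f$. Hence $f$ is supported in a bounded subinterval of $(-\infty,0]$, and $\int\lambda^{2n}f\,\dd\tau=0$ for all $n\geq0$. By the Weierstrass theorem $f=0$. This contradicts $\calR\neq\{0\}$.
\end{proof}

\subsection{Sufficiency of the Blaschke condition}

\begin{lemma}\label{lma.h2}
If $\tau_+$ is carried by a Blaschke sequence, then $\Ran E_R(\Delta)\subset\calX$ for every interval $\Delta=[t_1,t_2]\subset\bbR_+$.
\end{lemma}

\begin{proof}
Let $f\in\Ran E_R(\Delta)$ and $\Delta'=[t_1/2,2t_2]$.

\emph{Step 1.}
By \eqref{h2},
\[
(R^2-\zeta^2)^{-1}f=\frac{f(\lambda)-\Psi_f(\zeta)}{\lambda^2-\zeta^2}.
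\]
Integrate this in the variable $\zeta^2$ over a contour closely surrounding $[t_1^2,t_2^2]$. Cauchy's formula gives
\begin{equation}
f(\lambda)=\Psi_f(\lambda)\quad\text{ for $\tau$-a.e.\ $\lambda$ with }\abs{\lambda}\notin\Delta'.
\label{h5}
\end{equation}

\emph{Step 2.}
Let $B$ be the Blaschke product whose zeros are the atoms of $\tau_+$ outside $\Delta'$. Put $\Theta(\zeta)=B(\zeta)\zeta/(1+\zeta)$; this function has no zeros on $\Delta'$. Let $n$ be the number of atoms of $\tau_+$ in $\Delta'$, and define
\[
\phi(\zeta)=\int_\Delta\frac{1-\Theta(\zeta)/\Theta(t)}{t^2-\zeta^2}\dd\omega_f(t)+\frac{\Theta(\zeta)p(\zeta)}{(1+\zeta)^n}.
\]
Here $p$ is the polynomial of degree less than $n$ for which $\phi=f$ at these $n$ atoms ($p=0$ if $n=0$). The function $\phi$ is analytic in $\Pi$ and is $O((1+\abs{\zeta})^{-1})$, so $\phi\in H^2$. Moreover,
\begin{equation}
\abs{\phi(\zeta)-\Psi_f(\zeta)}\leq\frac{C\abs{\Theta(\zeta)}}{1+\abs{\zeta}}\leq\frac{C'\abs{\zeta}}{(1+\abs{\zeta})^2},\qquad \zeta\in i\bbR\cup(\bbR_+\setminus\Delta').
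\label{h6}
\end{equation}
Since $\Psi_f$ is even, the density in \eqref{h4} satisfies $\abs{\kappa(s)}\leq Cs/(1+s)^2$. Hence $\kappa\sqrt{1+m}\in L^2$. By dominated convergence, \eqref{h4} remains true at $\zeta=0$, with $\phi(0)=\Psi_f(0)$.

By \eqref{h5}, \eqref{h6} and the choice of $p$, the function $g(\lambda)=f(\lambda)-\phi(\abs{\lambda})$ vanishes $\tau$-a.e.\ on $[0,\infty)$, and
\[
\int_{\lambda<0}\abs{g}^2\abs{\lambda}^{-1}\dd\tau<\infty.
\]

\emph{Step 3.}
Let $h\in L^2(\tau)$ have bounded support and vanish for $0<\abs{\lambda}<\eps$, with some $\eps>0$. By Fubini's theorem,
\[
\jap{h,f}=\int_{\lambda<0}h\overline g\,\dd\tau+\int_0^\infty s\,\overline{\kappa(s)}\jap{h,k_s}\dd s.
\]
The Cauchy--Schwarz inequality and \eqref{h3} give $\abs{\jap{h,f}}^2\leq C\mathfrak r[h]$. Such functions $h$ form a core for $K$, and $\mathfrak r$ is continuous in the graph norm. So $f\in\calX$.
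\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.B}(ii) and (iii)]
The case $\mu=0$ is trivial. Suppose that $\sigma(\Delta)<\infty$ for some $\Delta\subset\bbR_+$ with $E_\Gamma(\Delta)\neq0$; if $0\neq\mu\in\calM_\Omega$, such a set exists. We may assume that $\Delta\Subset\bbR_+$. By \eqref{g2}, \eqref{h1} and Lemma~\ref{lma.h1}, $\tau_+$ is carried by a Blaschke sequence. In turn, this condition implies \eqref{g3}, by Lemma~\ref{lma.h2} and \eqref{h1}. Then $\mu\in\calM_\Omega$ by Theorem~\ref{thm.g4}. Both statements follow.
\end{proof}

\subsection{The class $\calN$}
We return to the operator $K=K_a$ in $L^2$ and write $K_+$ for its positive part.

\begin{lemma}\label{lma.h3}
Let $\mu\in\calM_*$ and $a>0$. Then $\mu\in\calN$ if and only if $K_+$ is trace class. Equivalently, $\mu\in\calN$ if and only if $\mu\in\calM_\Omega$ and $K$ is bounded above.
\end{lemma}

\begin{proof}
For any orthonormal system $\{f_k\}\subset\Dom K$, \eqref{e1} and Bessel's inequality give
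\[
\sum_k\jap{Kf_k,f_k}\leq\int_a^\infty\sum_k\abs{\wh f_k(x)}^2\dd\mu(x)\leq\int_a^\infty\frac{\dd\mu(x)}{2x}.
\]
So $K_+$ is trace class if $\mu\in\calN$.

Conversely, let $K_+$ be trace class. The inequality $\int b_a\abs{\wh f}^2\dd\mu\leq\jap{K_+f,f}$ extends from $\Dom\Gamma$ to $\Dom L$. Take $B$ from \eqref{a1}. Let $B^0$ and $B^n$ be its parts with zeros in $(0,1]$ and in $(n,\infty)$ respectively. Put
\[
\theta(w)=B^0(w)e^{-1/w},\qquad \theta_n(w)=\theta(w)B^n(w)e^{-w/n}.
\]
Then $\theta_n$ is inner and belongs to $L^2(\mu)$. Apply the inequality to the orthonormal system $M_{\theta_n}g_k\in\Dom L$, where $\{g_k\}$ is an orthonormal basis of $L^2(0,1)$. Since $\sum_k\abs{\wh g_k(x)}^2=\gamma(x):=(1-e^{-2x})/(2x)\leq1$, summation gives
\[
\int_a^\infty b_a\theta_n^2\gamma\,\dd\mu\leq\Tr K_++\int_0^a\theta^2\dd\mu<\infty.
\]
By Fatou's lemma, $\int_a^\infty b_a\theta^2\gamma\,\dd\mu<\infty$. As $\theta(x)\to1$ for $x\to\infty$, we obtain $\mu\in\calN$.

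Finally, $K_+$ is trace class exactly when $\tau_+$ is carried by a summable sequence, i.e.\ by a bounded Blaschke sequence. The last statement now follows from Theorem~\ref{thm.B}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.C}]
Lemma~\ref{lma.h3} gives $\calN\subset\calM_\Omega$ and the statement about bounded operators. The measure $\Lambda_a^{-1}(\sum_{k\geq1}\delta_{k^2})$ lies in $\calM_\Omega\setminus\calN$.

Let $z>0$. Since $b_a(x)=2x/(x+a)-1$ and $L=G^{1/2}V^*$, the inequality $K_a\leq z$ is equivalent to
\[
2\,\bigl\|\bigl(X(X+a)^{-1}\bigr)^{1/2}\bigl(G(G+z)^{-1}\bigr)^{1/2}\bigr\|^2\leq1.
\]
This condition is unchanged when $(X,a)$ and $(G,z)$ are interchanged. If $\mu\in\calN$, it holds for some $z$. By Theorem~\ref{thm.g4}, the shifted operator $K_z$ of the measure $\sigma=\Omega(\mu)$ then satisfies $K_z\leq a$. Since $\sigma\in\calM_\Omega$, Lemma~\ref{lma.h3} gives $\sigma\in\calN$.
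\end{proof}

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cr.trace}]
The measure $\sigma=\sum c_k\delta_{\lambda_k}$ belongs to $\calN$: take $B$ with the zeros $\lambda_k$ in \eqref{a1}. By Theorem~\ref{thm.B}, $\mu=\Omega(\sigma)$ is the only solution of $\Omega(\mu)=\sigma$, and $\Gamma_\mu^\perp$ is unitarily equivalent to the trace class operator $X_\sigma$. Conversely, if $\Gamma_\mu$ is trace class, then $\int\dd\mu(x)/(2x)=\norm{L}_2^2<\infty$. So $\mu\in\calN$, and $X_{\Omega(\mu)}$ is trace class.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cr.MPT}]
We use the Aronszajn--Donoghue theorem \cite[Chapters 11 and 12]{Simon}. Suppose a non-negative self-adjoint operator is perturbed by a non-zero form-bounded rank one term with a cyclic vector. Then the perturbed operator has simple spectrum, the absolutely continuous parts of the two operators are unitarily equivalent, and their singular parts are mutually singular.

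The even functions in $L^2(\tau)$ form a copy of $L^2(\tau_0)$, where $\tau_0$ is the image of $\tau$ under $\lambda\mapsto\abs{\lambda}$. By \eqref{b1}, this subspace reduces $R_\tau$, and on it $R_\tau^2$ is a perturbation of $\lambda^2$ of the above kind. On the orthogonal complement $R_\tau=\abs{K_\tau}$, and this part is unitarily equivalent to multiplication by $\lambda$ in $L^2(\min(\tau_+,\tau_-))$. As $\min(\tau_+,\tau_-)\leq\tau_0$, we obtain (c) and the formula for the multiplicity. Condition (b) holds because $\Ker\Gamma$ is invariant under $S$. Condition (a) holds because $\Gamma S^nf=S^{*n}\Gamma f\to0$ for $f\in\Dom\Gamma$.

Conversely, assume (a)--(c) and $A\neq0$. Write $A^\perp=A_1\oplus A_2$. Here $A_1$ has simple spectrum, and $A_2$ is multiplication by $\lambda$ in $L^2(Y,\dd\lambda)$, where $Y$ is a subset of the essential support of the absolutely continuous spectrum of $A_1$. Choose a cyclic vector $q\in\Dom A_1$ for $A_1$ as follows. If $\Ker A\neq\{0\}$, take $\norm{q}<1$. Otherwise take $\norm{q}=1$ and $q\notin\Ran A_1$, which is possible by (a).

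Put $v=A_1q$. The operator
\[
A_1^2-\jap{\cdot,v}v=A_1(I-\jap{\cdot,q}q)A_1
\]
is non-negative and injective, and $v$ is cyclic for it. Let $\tau_0$ be the spectral measure of its square root with respect to $v$. Define $\tau$ by
\[
\tau_-=\tfrac12\chi_Y\tau_0^{\rm ac},\qquad \tau_+=\tau_0-\tau_-,\qquad \tau(\{0\})=0.
\]
By the previous paragraph, $R_\tau$ is unitarily equivalent to $A_1\oplus A_2$, and the vector $q$ of \eqref{e2} corresponds to our $q$. By \eqref{f2}, the Hankel operator provided by Theorem~\ref{thm.A} has a kernel of the same dimension as $\Ker A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cr.matrix}]
By Proposition~\ref{prp.K}, the operator $K'=S^{*2}\Gamma=S^*\Gamma S=\Gamma S^2$ is self-adjoint on $\Dom\Gamma$ and non-negative. We have
\[
\norm{K'f}^2=\norm{\Gamma f}^2-\abs{\jap{\Gamma f,e_a}}^2-\abs{\jap{\Gamma f,Se_a}}^2.
\]
Let $q_0,q_1$ be the projections of $e_a$, $Se_a$ onto $H_0$. Let $N$ be the orthogonal complement in $H_0$ of the reducing subspace of $\Gamma$ generated by $q_0,q_1$. Then $N$ reduces $K'^2$, and hence $K'$, and $\Gamma=S^2K'$ on $N$. As in Section~\ref{sec.direct}, we get $N\subset S^2N$, so $N=\{0\}$.

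Therefore the matrix measure determines the triple $(\Gamma^\perp,q_0,q_1)$ up to unitary equivalence. This triple determines $K'|_{H_0}$, then $S^{*2}|_{H_0}$, and then all the coefficients $\jap{g,S^{2n+j}e_a}=\jap{S^{*2n}g,q_j}$ of any $g\in H_0$. So it determines $\Gamma$, as in \eqref{e3}.
\end{proof}

\section{Examples}

\subsection{The Carleman operator}
Let $\dd\mu=\dd x$ and $a=1$. Here $\mu\notin\calM_\Omega$ by Theorem~\ref{thm.C}, and we compute $\tau$ instead.

For any $\tau$, it follows from \eqref{b1} and \eqref{e2} that the element $f=R_\tau(R_\tau^2+s^2)^{-1}q$ solves $(\lambda^2+s^2)f+\ell_\tau(f)=1$. Hence $\ell_\tau(f)=m(s)/(1+m(s))$, that is,
\[
s^2\jap{(\Gamma^2+s^2)^{-1}e_a,e_a}=\frac1{1+m(s)}.
\]
The Mellin transform takes the Carleman operator into multiplication by $\pi\sech\pi k$ in $L^2(\bbR)$, and takes $e_1$ into a function with squared modulus $\sech\pi k$. So the left hand side equals $s/\sqrt{s^2+\pi^2}$. This determines $m$, and with it the even part of $\tau$. The unitary map $\wh f(w)\mapsto\wh f(1/w)/w$ preserves $\Gamma$ and $e_1$ and changes the sign of $S$. So $\tau$ is even, and we obtain the semicircle law
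\[
\dd\tau(\lambda)=\frac1\pi\sqrt{\pi^2-\lambda^2}\,\dd\lambda,\qquad \abs{\lambda}<\pi.
\]

\subsection{Power weights}
Let $\dd\mu=x^{-\alpha}\dd x$ with $\alpha>0$. This measure is neither finite nor co-finite, but it lies in $\calN$. For $\alpha<1$ the kernel function is a multiple of $t^{\alpha-1}$.

The unitary dilation taking $e_x$ to $e_{rx}$ transforms $\Gamma_\mu$ into $r^\alpha\Gamma_\mu$. By \eqref{a2}, $\sigma(r^\alpha\Delta)=r^{\alpha-1}\sigma(\Delta)$ for all $r>0$. Since $\sigma$ is locally finite and non-zero, it follows that
\[
\Omega(x^{-\alpha}\dd x)=c_\alpha\lambda^{-1/\alpha}\dd\lambda,\qquad 0<c_\alpha<\infty.
\]
Thus $\Omega$ acts on the exponent by $\alpha\mapsto1/\alpha$. Each of these operators has simple, purely absolutely continuous spectrum $[0,\infty)$.

\end{document}
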